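\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{obs}[thm]{Observation}
\newtheorem*{mainthmA}{Theorem A}
\newtheorem*{mainthmB}{Theorem B}
\newtheorem*{mainthmC}{Theorem C}
\newtheorem*{mainthmD}{Theorem D}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\out}{\textup{Out}(F_r)}
\newcommand{\X}{\mathcal{X}}
\newcommand{\os}{\mathcal{X}_r}
\newcommand{\ros}{\mathcal{RX}_r}
\newcommand{\uos}{\hat{\mathcal{X}}_r}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ured}{\mathcal{U}^{\mathrm{red}}_r}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mE}{\mathcal{E}}
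\newcommand{\mT}{\mathcal{T}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[Dense geodesic lines in the quotient of Outer Space]{Dense geodesic lines and ergodic geodesic flows in the $\out$-quotient of Outer Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Algom-Kfir and Pfaff constructed a geodesic ray that is dense in the $\out$-quotient of reduced Outer Space. They asked for a geodesic fold line that is dense, in both directions, in the quotient of all of Outer Space. We prove that such a line exists exactly when $r\geq3$, and that it can be dense in the whole unit tangent bundle exactly when $r\geq4$. The lines come from an analogue of the Masur--Veech theorem: for $r\geq 3$, the geodesic flow has an ergodic invariant probability measure whose projection to the quotient of Outer Space is equivalent to Lebesgue measure. The same holds in reduced Outer Space for $r\geq2$. In an appendix we answer their second question by showing that reduced Outer Space is not coarsely convex when $r\geq3$.
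\end{abstract}

\maketitle

\section{Introduction}

\subsection{Dense geodesics in Outer Space}

Masur \cite{m81} found a Teichm\"uller geodesic whose image in moduli space is dense in both directions. Soon afterwards he and Veech \cite{m82,v82} proved that the Teichm\"uller flow is ergodic for a finite measure in the Lebesgue class, so that such geodesics are typical. Algom-Kfir and Pfaff began the corresponding program for the Culler--Vogtmann Outer Space $\os$ with its Lipschitz metric. They worked in the reduced Outer Space $\ros$, made up of the graphs with no separating edge.

\begin{thm}[\cite{akp}]\label{t:akp}
When $r\geq2$, some geodesic fold ray of $\ros$ has dense image in $\ros/\out$, and even in the quotient of the unit tangent bundle of $\ros$.
\end{thm}

They asked in \cite[\S1.1]{akp} whether, for every $r\geq2$, one can have density in both directions and in all of $\os/\out$. Our first theorem gives the complete answer.

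\begin{mainthmA}
Let $r\geq2$. There is a bi-infinite geodesic fold line in $\os$ whose projection to $\os/\out$ is dense in both directions if and only if $r\geq3$. When $r=2$, no geodesic ray or line of any kind has dense projection.
\end{mainthmA}

\begin{rk}
\begin{enumerate}
\item A \emph{geodesic} is a continuous path $\gamma$ with $d(\gamma(s),\gamma(t))=t-s$ for all $s\leq t$. So geodesics are directed and globally minimizing. Paths that only minimize locally can be dense in $\os$ itself \cite{st}.
\item A \emph{fold line} performs one fold at a time, and finitely many in bounded time. Partial folds are allowed, as they are in the construction of \cite{akp}.
\item A line is \emph{dense in both directions} if its restrictions to $(-\infty,t]$ and to $[t,\infty)$ have dense image for every $t$.
\end{enumerate}
\end{rk}

To our knowledge, Theorem \ref{t:akp} was the strongest density theorem available. Later work on fold lines includes the stratification of periodic lines in \cite{akkp}, and the determination in \cite{gp} of the simplices of $\X_3$ that principal axes cross. Steinhart \cite{st} proved that geodesic rays in $\X_2$ are eventually rigid. The mechanism behind his result, that a long maximally stretched loop forces several short ones, also drives our obstructions in low rank.

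\subsection{The unit tangent bundle}

Let $\U_r$ be the space of pairs $(x,\tau)$, where $x\in\os$ is trivalent and $\tau$ is a turn of $x$. The pair stands for the germ of the path that folds $\tau$, and turns with the same germ are identified. This is the unit tangent bundle of \cite{akp}, taken over the open top-dimensional simplices, which is where density is tested there. It carries a Lebesgue measure class. Let $\Ured$ be the part lying over $\ros$.

A \emph{stem turn} consists of one end of a loop edge together with the direction of the separating edge at the same vertex. Let $\U_r^*$ be the set of pairs whose turn is not a stem turn. Every trivalent point lies under some element of $\U_r^*$.

\begin{mainthmB}
Let $r\geq2$.
\begin{enumerate}
\item Some geodesic fold line in $\ros$ is dense in both directions in $\Ured/\out$.
\item Some geodesic fold line in $\os$ is dense in both directions in $\U^*_r/\out$ if and only if $r\geq3$.
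\item Some geodesic fold line in $\os$ is dense in both directions in $\U_r/\out$ if and only if $r\geq4$.
\end{enumerate}
\end{mainthmB}

\subsection{Ergodic geodesic flows}

The motivation for Theorem \ref{t:akp} was the search for an ergodic geodesic flow. A tangent vector does not determine a geodesic in $\os$, so we let the \emph{geodesic flow} act on bi-infinite geodesics by translating the parameter. We topologize geodesics by uniform convergence on compact sets.

Call a geodesic \emph{smooth} if its graphs are recurrent train tracks with exactly two gates at each vertex, each folding smoothly onto the later ones (Definition \ref{d:smoothline}). Let $\LL_r^+$ and $\LL_r^-$ be the closures of the sets of smooth lines whose tracks are, respectively, orientable and non-orientable. This division resembles that between abelian and quadratic differentials.

\begin{mainthmC}
Let $\LL=\LL_r^+$ with $r\geq2$, or let $\LL=\LL_r^-$ with $r\geq3$. The geodesic flow on $\LL/\out$ has an ergodic invariant Borel probability measure $\mu$ with the following properties.
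\begin{enumerate}
\item Almost every line is a smooth fold line, and is trivalent outside a discrete set of times.
\item The distribution of the tangent vector at time $0$ is equivalent to Lebesgue measure on $\Ured/\out$ in the first case, and on $\U_r^*/\out$ in the second.
\item The support of $\mu$ is all of $\LL/\out$.
\end{enumerate}
\end{mainthmC}

\begin{cor}\label{c:ae}
For $r\geq3$, Lebesgue almost every point of $\os$ lies on a geodesic fold line that equidistributes, in both directions, to a probability measure on $\os/\out$ equivalent to Lebesgue measure. The same holds in $\ros$ for $r\geq2$.
\end{cor}

By (3), a typical line approximates every finite segment of every line in $\LL$, not just every germ. Unlike the Masur--Veech measure, $\mu$ depends on choices, and we do not claim that it is canonical.

\subsection{Convexity}

The second question of \cite[\S1.1]{akp} asks whether $\ros$ is coarsely convex and, in particular, whether any two of its points are joined by a geodesic inside it.

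\begin{mainthmD}
Let $r\geq3$ and $D>0$. There are $x,y\in\ros$ such that every geodesic from $x$ to $y$ contains a point $z$ with $d(z,\ros)>D$. In contrast, any two points of $\mathcal{RX}_2$ are joined by a geodesic in $\mathcal{RX}_2$.
\end{mainthmD}

\subsection{Outline}

From \cite{akp} we take the plan of concatenating rose-to-rose fold paths while controlling lengths with Brun's algorithm. The paths used there respect an orientation, and this is what excludes separating edges. We allow non-orientable tracks. Their roses play the role that linear involutions \cite{dn} play for quadratic differentials. A metric on such a track defines a class in a twisted cohomology group of dimension $r-1$, and folding preserves this class. (Compare the representations of \cite{gl}.) For $r\geq3$ there is room to run Brun's algorithm on these classes.

In \S\ref{s:roses} we show that every trivalent graph of rank at least $3$ can be made into a recurrent non-orientable track, and that almost every such metric track lies between two standard roses. In \S\ref{s:generic} we put fold paths in general position. In \S\ref{s:brun} we modify Brun's algorithm so that every smooth self-map of the standard rose occurs in some branch, while the mean length of a branch stays finite. In \S\ref{s:measure} we join the successive states of this algorithm by random fold paths and prove Theorem C. Treating a flow as a suspension over a projective expanding map follows \cite{v82,agy}. Density in the backward direction, which was the obstacle in \cite{akp}, then comes from the ergodic theorem. Theorems A and B are proved in \S\ref{s:dense} and Theorem D in \S\ref{s:appendix}.

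\section{Definitions and background}

\subsection{Outer Space and the Lipschitz metric}

Let $\uos$ be the space of marked metric graphs of rank $r$, and $\os$ the subspace of volume one \cite{cv}. We ignore valence-two vertices unless we say otherwise. Write $l(w,x)$ for the length in $x$ of a conjugacy class $w$. The Lipschitz distance is
\[ d(x,y)=\log\sup_w\frac{l(w,y)}{l(w,x)}. \]
We use the following facts from \cite{fm}. The supremum is the least Lipschitz constant of a marking-preserving map $x\to y$. It is attained on one of finitely many \emph{candidates} of $x$, which are primitive classes crossing each edge at most twice. The symmetrization of $d$ induces the usual topology. Any two points are joined by a geodesic, and straight segments in simplices are geodesics up to parametrization.

For a geodesic $\gamma$, put $\hat\gamma(t)=e^{-t}\gamma(t)\in\uos$. No length increases along $\hat\gamma$. For $s<t$, some candidate of $\gamma(s)$ has constant length along $\hat\gamma|_{[s,t]}$. The definition of $d$ also gives a converse.

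\begin{obs}\label{o:geodesic}
Suppose that along a path in $\uos$ the volume strictly decreases, no length increases, and on each compact interval some class has constant length. Then the projection to $\os$, parametrized by $-\log\vol$, is a geodesic.
\end{obs}

A \emph{turn} is a pair of distinct directions at a vertex. To \emph{fold} it is to identify initial segments of length $s$ of the two directions, for $s$ increasing from $0$ to some $s_0>0$. We require the quotient maps to be homotopy equivalences. Markings are always transported by the maps under discussion.

\subsection{Tracks}

\begin{df}[Tracks and morphisms]
A \emph{track} is a finite connected graph with a partition of the directions at each vertex into two nonempty \emph{gates}. An immersed path is \emph{legal} if it uses one direction from each gate whenever it passes a vertex. We say that an end of a path \emph{lies in} the gate containing the direction that points from this end into the path. A track is \emph{recurrent} if each edge is crossed by a legal loop. It is \emph{orientable} if its edges can be oriented so that each vertex has one outgoing (\emph{forward}) gate and one incoming (\emph{backward}) gate.

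A \emph{morphism} of metric tracks is a homotopy equivalence that maps legal paths locally isometrically to legal paths. A map of tracks is \emph{smooth} if it is a morphism for some metrics.
\end{df}

If $f$ is smooth, any metric $\ell$ on its target pulls back to a metric $f^*\ell$ for which $f$ is a morphism. Folding two directions of one gate gives a morphism. The source and target of a smooth map are both orientable or both non-orientable. If the source is recurrent, then so is the target. An orientable recurrent track has no separating edge.

\begin{df}[Smooth lines]\label{d:smoothline}
A geodesic $\gamma\colon\RR\to\os$ is \emph{smooth} if the graphs $\hat\gamma(t)$ can be made into recurrent tracks so that there are marking-preserving morphisms $\hat\gamma(s)\to\hat\gamma(t)$ for all $s\leq t$.
\end{df}

\begin{lem}\label{l:connected}
In a recurrent non-orientable track, any two gates, possibly equal, contain the two ends of some nontrivial legal path.
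\end{lem}

\begin{proof}
Form a directed graph whose vertices are the gates. Each oriented edge $e$ gives an arrow from the gate containing $e$ to the gate opposite the one containing $\bar e$. Directed paths correspond to legal paths. This graph is the orientation double cover, so it is connected. By recurrence each arrow lies on a directed cycle. Hence the graph is strongly connected.
\end{proof}

\subsection{The class of a metric}

At a trivalent vertex $w$ of a track, the gate with two directions is the \emph{cusp}. Let $e_1,e_2$ be the edges in the cusp and $e_0$ the third edge. Folding the cusp by a small amount $s$ adds $su_w$ to the vector of edge lengths, where
\[ u_w=e_0-e_1-e_2\in\RR^{E(G)}. \]
Dividing a straight segment into short pieces gives the following.

\begin{obs}\label{o:cone}
If $y$ and $y'=y+\sum t_wu_w$ are metrics on a trivalent track and all $t_w\geq0$, then there is a marking-preserving morphism $y\to y'$.
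\end{obs}

A track $G$ has a flat tangent line bundle with structure group $\{\pm1\}$, whose two half-lines at a vertex correspond to the two gates. Let $H(G)$ be the first cohomology of $G$ with coefficients in this bundle. The cellular $1$-cochains form $\RR^{E(G)}$. The coboundary of a unit vector at a vertex is the sum of the edges in one gate minus the sum of the edges in the other. At a trivalent vertex $w$ this is $\pm u_w$.

So a metric $x$ has a \emph{class} $[x]\in H(G)$, represented by its length element. A smooth map $f\colon G\to G'$ identifies the tangent bundles. Being a homotopy equivalence, it induces an isomorphism $f^*\colon H(G')\to H(G)$, and $f^*[\ell]=[f^*\ell]$. Homotopic smooth maps induce the same isomorphism up to sign.

\begin{df}[Standard roses]
The \emph{orientable standard rose} has petals $a_1,\dots,a_r$, each starting in the forward gate and ending in the backward gate. Here we put $k=r$.

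The \emph{non-orientable standard rose} has such petals $a_1,\dots,a_{r-2}$, a petal $b$ with both ends in the forward gate, and a petal $c$ with both ends in the backward gate. Here we put $k=r-1$ and let $a_k$ denote the legal loop $bc$.

In either case we write $R$ for the rose, and $R(\ell)$ for the rose with metric $\ell$. We identify $H(R)$ with $\RR^k$ by $[\ell]=(\ell(a_1),\dots,\ell(a_k))$. Thus $\vol\ell=\|[\ell]\|_1$.
\end{df}

From here through \S\ref{s:measure} we fix one of the two cases of Theorem C, so that $k\geq2$. Tracks of rank $r$ are assumed to be orientable in the first case and non-orientable in the second.

\section{Placing a given graph between two roses}\label{s:roses}

The orientable cases of the three propositions in this section are essentially contained in \cite[\S6]{akp}. We prove both cases.

\subsection{Making a trivalent graph into a track}

Let $K$ be a connected subgraph of $G$. An \emph{ear} of $K$ is a path whose ends are in $K$, which is otherwise disjoint from $K$, and which has one of two forms. Either it is an \emph{arc}, injective on its interior, or it is a \emph{lollipop} $se\bar s$. In a lollipop the \emph{stem} $s$ is an embedded path, and $e$ is an embedded loop meeting $s$ only at its terminal point. Adding an ear raises the rank by one. A \emph{barbell} consists of two disjoint circles joined by a segment.

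\begin{prop}\label{p:smoothing}
Let $\tau$ be a turn in a trivalent graph $G$ of rank $r$.
\begin{enumerate}
\item If $G$ has no separating edge, then $\tau$ is a cusp of a recurrent orientable track structure on $G$.
\item If $r\geq3$, then $\tau$ is a cusp of a recurrent non-orientable track structure on $G$ if and only if it is not a stem turn.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\tau=\{d_1,d_2\}$ be based at $w$, and let $d_3$ be the third direction there.

(1) Since no edge separates, $G\setminus\{w\}$ is connected. So some embedded circle contains $d_2$ and $d_3$. Orient it, and build $G$ by adding arc ears, the first of them beginning with $d_1$. Each ear can be oriented either way without losing recurrence. Orient the first so that $d_1$ and $d_2$ share a gate.

(2) If a stem turn is a cusp, a legal path entering the loop can never leave it. Then the track is not recurrent.

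For the converse, we first note that a recurrent non-orientable structure on a connected subgraph $K$ extends to $G$. Follow an immersed path out of $K$ until it first meets $K$ or itself. This gives an ear. Declare it legal, and put its end directions in any gates. Recurrence persists by Lemma \ref{l:connected}, and we repeat.

A barbell has such a structure, with a cusp between the two ends of each circle. So does $K_4$: orient a $4$-cycle, put both ends of one diagonal in forward gates, and put both ends of the other in backward gates. A trivalent graph formed from a theta graph and an ear either contains a barbell or is $K_4$. Therefore every trivalent graph other than the theta graph has a recurrent non-orientable structure. It remains to prescribe the cusp.

If $\tau$ consists of the two ends of a loop, it is a cusp in every recurrent structure. Otherwise there is no loop at $w$. If $d_1$ and $d_2$ both lie on separating edges, then so does $d_3$. In that case, start from a barbell through $d_2,d_3$ and put $d_1$ in the gate of $d_2$. Now suppose that $d_1$, say, lies on a nonseparating edge $e$. Start from a structure on $G\setminus e$ and again put $d_1$ in the gate of $d_2$.

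This last step fails only when $G\setminus e$ is a theta graph. Then $G$ is $K_4$, or consists of two bigons joined by two edges. All turns of $K_4$ are equivalent under symmetries. The other graph has two orbits of turns. Extending the structure on a barbell produces cusps in both orbits.
\end{proof}

\subsection{Rose-to-track maps}

\begin{prop}\label{p:fromrose}
For each recurrent track $G$ of rank $r$ there is a smooth map $R\to G$.
\end{prop}

\begin{proof}
A \emph{legal basis} of a subgraph $K$ at $v$ is a basis of $\pi_1(K,v)$ represented by legal paths from $v$ to $v$ that cover $K$. Given one, each gate at each vertex $w\neq v$ of $K$ starts a legal path in $K$ to $v$. So a legal ear of $K$ can be prolonged legally to $v$ at both ends. This extends the legal basis over the ear.

If $K\neq G$, then a legal ear exists. Indeed, by recurrence some legal path leaves $K$ and returns. A shortest one has interior disjoint from $K$, and never enters an interior vertex twice through the same gate. If it is not an arc, stop at the first repeated vertex and return along the initial segment. This gives a legal lollipop. Hence every legal basis of a subgraph, including the empty basis of $\{v\}$, extends to $G$. In the orientable case this finishes the proof.

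Let $G$ be non-orientable. By Lemma \ref{l:connected} there are legal paths with both ends in one gate. A shortest such path is an embedded loop, say at $v$. Consider pairs $(K,\beta)$ of the following kind. The subgraph $K$ is either $\{v\}$, with one gate declared forward, or an oriented recurrent subtrack containing $v$. The path $\beta$ is a legal arc ear of $K$ with both ends in forward gates. We have just found such a pair. Choose one with $K$ maximal.

Take a shortest nontrivial legal path with both ends in backward gates of $K$. Its interior misses $K$, since cutting it at a vertex of $K$ would give a shorter such path. As above, we get a legal ear $\beta'$ with both ends in backward gates.

We claim that $\beta'$ misses the interior of $\beta$. If not, follow $\beta'$ to its first point $p$ in that interior, and continue legally along $\beta$ to $K$. The result is an arc ear with one backward end and one forward end. Adding it to $K$ gives a larger oriented recurrent subtrack. The unused part of $\beta$ is an arc ear of this subtrack, and its end at $p$ lies in the forward gate. This contradicts maximality.

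Now extend a legal basis of $K$ over $\beta$ and $\beta'$, prolonging their ends inside $K$. We get a basis path $b$ with both ends in the forward gate at $v$, and a basis path $c$ with both ends in the backward gate. Extend the basis to $G$. Replace each other basis path $b'$ with two forward ends by $b'c$, and each other basis path $c'$ with two backward ends by $bc'$. Up to inverting some of its elements, this legal basis defines a smooth map $R\to G$.
\end{proof}

\subsection{Folding a track to a rose}

\begin{prop}\label{p:torose}
A recurrent metric track $y$ of rank $r$ with rationally independent edge lengths has morphisms onto standard roses of arbitrarily small volume.
\end{prop}

A \emph{slide} takes two distinct edges with ends in one gate, and identifies the shorter with an initial segment of the longer. In this subsection we never erase valence-two vertices, although we ignore them when naming shapes. Slides then preserve the vertex set and rational independence. Folding a legal arc along a legal path that misses its interior, until one of the two is used up, is a finite sequence of slides. We perform slides in subgraphs and carry the rest of the track along.

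A \emph{bouquet} at $v$ is a union of legal ears of $\{v\}$ that meet only at $v$. Its arc ears are its \emph{petals}. A petal, or the loop of a lollipop, is \emph{cusped} if its ends share a gate. The loop of a legal lollipop is always cusped. Write $b_1$ for the first Betti number.

\begin{lem}\label{l:bouquet}
Let $K$ be a connected subgraph of $y$ and $v$ a vertex of $K$. Suppose that $b_1(K\setminus\{v\})\leq1$, or that $b_1(K\setminus\{v\})=2$ and $K\setminus\{v\}$ contains a cusped loop. Then slides and the removal of hanging edges from $K$ turn $K$ into a bouquet at $v$ with at most $b_1(K\setminus\{v\})$ lollipops.
\end{lem}

\begin{proof}
As long as possible, slide two edges of $K$ at a vertex other than $v$, or remove from $K$ an edge with a valence-one endpoint other than $v$. We show that this process stops.

Cut $K$ open at $v$, and perform the same moves on the cut graph. The universal cover of a component has a height function to $\RR$ that is isometric on edges and that, at each vertex, increases along one gate and decreases along the other. The deck group acts on heights through isometries of $\RR$. By hypothesis, this group of isometries is cyclic or is generated by two reflections. So it is discrete, and distinct heights of vertices differ by at least some $\delta>0$. Slides preserve the heights of the vertices. Hence all edge lengths stay at least $\delta$, and each slide reduces the volume by at least $\delta$.

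When the process stops, each gate of $K$ away from $v$ is empty, is a single direction, or consists of the two ends of one edge. Since $K$ is connected and has no valence-one vertex other than $v$, it is a bouquet. The moves do not increase $b_1(K\setminus\{v\})$.
\end{proof}

\begin{lem}\label{l:lollipops}
Let $K\subset y$ be a bouquet of rank at least $3$ with one lollipop, or of rank $3$ with two lollipops. Then the same moves turn $K$ into a rose.
\end{lem}

\begin{proof}
\textbf{One lollipop.} Let $e$ be its loop, and let $K'$ be the union of the petals, of which there are at least two. If all their ends lie in one gate, fold one petal along a shorter one. Now $K'$ has directions in both gates, so legal paths continue indefinitely in $K'$. Fold the whole stem along such a path. The loop $e$ is then attached at an interior point $p$ of a petal. This petal splits into two arcs $g_1,g_2$ from $p$ to $v$, where $g_1$ starts in the gate of $e$.

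If $g_1$ is shorter than $e$, fold $e$ along $g_1$. Then $K\setminus\{v\}$ is a forest, and Lemma \ref{l:bouquet} gives a rose. Otherwise fold $g_1$ once around $e$. What remains of $g_1$ starts in the gate of $g_2$. Fold the longer of these two arcs along the shorter. We again have a bouquet with one lollipop. The length of its loop is unchanged, and the volume has dropped by at least that length. So this alternative occurs only finitely often.

\textbf{Two lollipops.} It suffices to make two of the three circles of $K$ meet at a vertex $p$. Then $b_1(K\setminus\{p\})=1$, and we apply Lemma \ref{l:bouquet} at $p$, followed if necessary by the previous case. Let $g$ be the petal. If $g$ is not cusped, we fold a whole stem around it and are done. If $g$ is cusped, we use two moves.

(i) Suppose a stem starts in the gate of $g$. Fold it along $g$. If the stem is shorter than $g$, two circles meet. Otherwise we get a bouquet of the same kind, and the volume has dropped by the length of $g$.

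(ii) Suppose both stems start in the other gate. Then $g$ and the second lollipop form a recurrent barbell. Fold the whole first stem along a legal path in this barbell, ending at $p$. If $p$ lies on a circle of the barbell, two circles meet. Otherwise $K$ is a bouquet at $p$ with a cusped petal and a stem in each gate, so (i) applies next.

The lengths of the three circles never change, so the process stops.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:torose}]
Apply Lemma \ref{l:bouquet} to an embedded circle to get a rose of rank one. Then repeatedly add an ear to the subgraph and apply Lemma \ref{l:bouquet} again. Each ear raises $b_1(K\setminus\{v\})$ by at most one. In the orientable case no lollipop can occur. In the non-orientable case we get at most one lollipop in rank $2$ and at most two in rank $3$. From rank $3$ onward we use Lemma \ref{l:lollipops} to return to a rose after each step. In rank $r$ the subgraph is the whole track, because a track has no valence-one vertex.

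If two cusped petals lie in the same gate, folding the longer along the shorter makes the longer uncusped. In the non-orientable case, recurrence forces a cusped petal in each gate. So any rose we reach can be made standard by further slides.

Let $m$ be the infimum of the volumes of the roses we can reach. Given $\eps>0$, take a standard one of volume less than $m+\eps$. Suppose $\ell(a_1)<\eps$. Any other petal can be folded around $a_1$ until it is shorter than $a_1$. This loses less than $\eps$ of volume, so that petal has length less than $2\eps$. Suppose instead $\ell(a_1)\geq\eps$. Any other petal can be folded with $a_1$, and so has length less than $\eps$. Folding $a_1$ around the legal loop $a_2$ then shows $\ell(a_1)<3\eps$. In both cases $m\leq3r\eps$. Hence $m=0$.
\end{proof}

\section{Generic fold paths}\label{s:generic}

\begin{df}[Generic paths and routes]
A \emph{generic path} is a finite sequence of folds of metric tracks, each inside a gate, such that:
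\begin{enumerate}
\item the first and last tracks are trivalent, as are the tracks interior to each fold;
\item between consecutive folds, the track is trivalent apart from at most one vertex of valence four;
\item the last $2r-2$ folds stay in one open simplex and fold each cusp once.
\end{enumerate}
Its \emph{route} is the list of marked tracks at the ends of the folds, without their metrics, together with the turns folded. There are countably many routes.
\end{df}

\begin{df}[Resolutions]
A \emph{resolution} of a metric track $y$ is a trivalent track obtained as follows. For every two directions in a common gate, identify initial segments of some positive length, less than half the length of the shortest edge. In this way each gate is replaced by a rooted binary tree. The \emph{height} of a new vertex is its distance in that tree from the old vertex.
\end{df}

\begin{lem}\label{l:generic}
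Let $y_0\to y_1\to\dots\to y_m$ be morphisms with $y_0$ trivalent, and let $y'$ be a resolution of $y_m$. Then there are generic paths from $y_0$ to $y'$ that pass arbitrarily close to all the $y_i$.
\end{lem}

\begin{proof}
Subdivide the tracks so that there are no loop edges and edges map isometrically to edges. By Stallings' factorization \cite{stal}, we may assume that each morphism identifies two edges $e_1,e_2$ with a common initial vertex $v$. Their terminal vertices $w_1,w_2$ are distinct, because the map is a homotopy equivalence.

We will repeatedly \emph{zip} two legal arcs issuing from a cusp, that is, fold them together. Only one vertex moves during a zip. So conditions (1) and (2) hold provided that it meets the other trivalent vertices one at a time and does not stop at one.

Fix a very small $\eta>0$. Folding each cusp slightly takes $y_0$ to a resolution of $y_0$ whose heights are distinct and less than $\eta$. Suppose we have reached such a resolution of $y_i$. Zip $e_1$ and $e_2$ from the vertex where they separate, through $w_1$ and $w_2$, and then for a further distance less than all the heights. There is a unique legal way to make this last continuation. The vertices met near $v$ have distinct heights, and so do those met near $w_1$ and $w_2$. So they are met one at a time. The result is a resolution of $y_{i+1}$, whose heights are again distinct and less than $\eta$.

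We thus reach a resolution of $y_m$. Let $y''$ be obtained from $y'$ by lowering every height slightly. We may assume that all heights of $y''$ exceed $\eta$. Consider a gate of $y_m$ with directions $d_1,\dots,d_n$, viewed as segments. For $j=2,\dots,n$ in turn, choose $i<j$ so that $d_i$ and $d_j$ have the longest common segment in $y''$, and zip $d_i$ and $d_j$ to that length. Below height $\eta$, the stationary vertices have distinct heights. Above height $\eta$, the segment $d_j$ carries no stationary trivalent vertex. So again vertices are met one at a time. After this step $d_1,\dots,d_j$ branch as they do in $y''$. Treating every gate leads to $y''$. Finally we fold each cusp slightly to reach $y'$.
\end{proof}

\begin{lem}\label{l:routes}
The generic paths with a given route form an open convex cone $\mP$ in a finite-dimensional vector space. So do the pairs consisting of a path in $\mP$ and a point interior to its $j$th fold. Moreover:
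\begin{enumerate}
\item The map sending such a pair to the edge lengths of the point is a linear submersion to $\RR^{3r-3}$.
\item The map sending a path to its endpoints is a linear submersion to the space $\{(x,x')\mid[x]=g^*[x']\}$, where $g$ is the composition of the folds.
\end{enumerate}
\end{lem}

\begin{proof}
Each fold adds a positive multiple of a vector $u_w$ to the edge lengths in a top-dimensional simplex. The route prescribes which edge, if any, has length zero at each end of each fold. These conditions are linear equations and strict linear inequalities in the initial metric and the amounts folded. The two maps are linear, so we need only show that they are open.

Perturb a point of a path and follow the route forward and backward from it. Where the original fold meets a face, fold or unfold until the same edge has length zero. This is possible because that length is a nonconstant affine function along the fold. Elsewhere use the original amounts. We get a nearby path with the same route, which proves (1).

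In the same way the initial point $x$ can be perturbed freely. With $x$ fixed, varying the last $2r-2$ folds moves $x'$ in every direction that preserves $[x']$. This proves (2).
\end{proof}

\section{Brun's algorithm and an expanding map}\label{s:brun}

\subsection{Smooth maps of the standard rose}

Let $\mS$ be the countable monoid of homotopy classes of smooth maps $R\to R$. These maps need not fix the vertex. For $f\in\mS$, let $A_f$ be the matrix of $f^*$ on $\RR^k$. It maps the open positive cone $\RR^k_+$ into itself, which removes the ambiguity of sign. We have $A_{g\circ f}=A_fA_g$.

For $i\neq j$, let $E_{ij}$ be the matrix that adds the $j$th coordinate to the $i$th. Let $\mE$ be the monoid generated by these matrices.

\begin{lem}\label{l:lifts}
Every matrix of $\mE$ is $A_f$ for some $f\in\mS$. Moreover, there are $N\geq1$ and a smooth map $z\colon R\to R$, fixing the vertex, such that:
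\begin{enumerate}
\item $A_z=Z:=(E_{12}^4E_{23}^4\cdots E_{k-1,k}^4E_{k1}^4)^N$;
\item the $z$-images of all oriented petals starting in a given gate have a common initial subpath that crosses every petal at least five times.
\end{enumerate}
\end{lem}

\begin{proof}
If $a_i$ is a petal, then $a_i\mapsto a_ja_i$ induces $E_{ij}$. In the non-orientable case $b\mapsto a_jb$ induces $E_{kj}$.

Read indices modulo $k$. If $a_i$ is a petal, let $h_i$ be the map $a_i\mapsto a_{i+1}^2a_ia_{i+1}^2$. In the non-orientable case let $h_k$ be the map $b\mapsto a_1b\bar a_1$, $c\mapsto\bar a_1ca_1$. Each $h_i$ is smooth and induces $E^4_{i,i+1}$. The composition $h_k\circ\dots\circ h_1$ sends every forward direction to $a_1$ and every backward direction to $\bar a_1$. Its $r\times r$ transition matrix is irreducible and has positive diagonal, so it is primitive. A high power of this composition will do for $z$.
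\end{proof}

\subsection{The multiplicative Brun algorithm}

Let $C=\{\xi\in\RR^k\mid\xi_1>\dots>\xi_k>0\}$. Identify its projectivization with the simplex $\Sigma=C\cap\{\xi_1=1\}$, and let $\lambda$ be Lebesgue probability measure on $\Sigma$. An invertible matrix $W$ with $WC\subset C$ acts on $\Sigma$ with Jacobian $|\det W|(W\xi)_1^{-k}$. Matrix norms are $\ell^1$ operator norms.

The multiplicative form of Brun's algorithm \cite{brun,sch} reduces the largest coordinate modulo the second largest, and then reorders. Its inverse branches are
\[ B_{n,i}\,\xi=(n\xi_1+\xi_i,\ \xi_1,\dots,\xi_{i-1},\xi_{i+1},\dots,\xi_k),\qquad n\geq1,\quad 2\leq i\leq k. \]
The sets $B_{n,i}\Sigma$ partition $\Sigma$ up to a null set. So almost every point has an infinite expansion in these \emph{digits}. A \emph{Brun word} is a product $W$ of digits, and $W\Sigma$ is its \emph{cylinder}.

By induction on the length of $W$, the first entry $q$ of its first row is the largest in that row. Hence $q\leq(W\xi)_1\leq kq$ on $\Sigma$. For all Borel sets $Y\subset\Sigma$, this gives
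\begin{equation}\label{e:distortion}
k^{-k}\lambda(Y)\leq\frac{\lambda(WY)}{\lambda(W\Sigma)}\leq k^k\lambda(Y).
\end{equation}
Since $\lambda(B_{n,i}\Sigma)\leq n^{-k}$ and $\|B_{n,i}\|=n+1$, we also have
\begin{equation}\label{e:moment}
\sum_{n,i}\lambda(B_{n,i}\Sigma)\log\|B_{n,i}\|<\infty.
\end{equation}

Write $B_{n,i}=E_{12}^nP_i$, where $P_i$ cyclically permutes the first $i$ coordinates. For a Brun word $W$, let $P(W)$ be the product of the corresponding matrices $P_i$. Conjugation by a permutation preserves $\mE$, so $W\in\mE P(W)$.

The matrix $Z$ is the Brun word $B_{4,k}^{kN}$. It maps $\overline C\setminus\{0\}$ into $C$. Put
\[ \Delta=Z\Sigma,\qquad\hat\Delta=ZC. \]
Then $\Delta$ is relatively compact in $\Sigma$. We use Birkhoff's theorem \cite{bir} on the Hilbert metric of $\Sigma$: a matrix mapping $C$ into itself does not increase distances, and it contracts them by a uniform factor if the image has finite diameter. In particular $Z$ is a uniform contraction.

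\begin{lem}\label{l:tiling}
\begin{enumerate}
\item Almost every vector in $\RR^k_+$ lies in $W\hat\Delta$ for some $W\in\mE$.
\item Let $Q\subset\Sigma$ be convex, possibly empty. Up to a null set, $\Sigma\setminus Q$ is a disjoint union of sets $W\Delta$, where the $W$ are Brun words belonging to $\mE$ and $\sum\lambda(W\Delta)\log\|W\|<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a permutation matrix $P$. Call a Brun word \emph{good} if it has the form $WZ$ with $P(W)=P$. The $P_i$ generate the symmetric group as a monoid. So there is a finite set of words, each ending in $Z$, such that any word becomes good when a suitable member of the set is appended. Let $L$ bound their lengths.

By \eqref{e:distortion}, conditionally on the first $jL$ digits, the suitable word comes next with probability bounded away from zero. So there is $\kappa>0$ with the following property. Outside a set of measure $O(e^{-\kappa n})$, the expansion begins with a good word of length at most $n$ that contains at least $\kappa n$ disjoint copies of $Z$. The cylinder of such a word has Hilbert diameter, and hence Euclidean diameter, exponentially small in $n$.

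In particular, almost every vector of $P^{-1}C$ lies in $P^{-1}W\hat\Delta$ for some $W$ with $P(W)=P$. Then $P^{-1}W\in\mE$. Varying $P$ proves (1).

For (2), let $P$ be the identity. Stop the expansion at the first good word whose cylinder misses $\partial Q$, and let $\nu$ be the length of that word. The $\eps$-neighborhood of $\partial Q$ has measure $O(\eps)$. So $\lambda(\nu\geq n)$ decays exponentially. The event $\nu\geq n$ depends only on the first $n-1$ digits. By \eqref{e:distortion} and \eqref{e:moment}, the mean of $\log\|WZ\|$ over the stopped words $WZ$ is therefore $O(\sum_n\lambda(\nu\geq n))$, which is finite. Also $\|W\|\leq\|WZ\|\|Z^{-1}\|$. Each stopped cylinder $WZ\Sigma=W\Delta$ lies inside $Q$ or is disjoint from it. Keep those of the second kind.
\end{proof}

\subsection{Inserting all smooth maps}

\begin{prop}\label{p:branches}
There is a countable family of maps $g_\al\in\mS$ with the following properties, where $f_\al=g_\al\circ z$ and $A_\al=A_{f_\al}$.
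\begin{enumerate}
\item The sets $A_\al\Delta$ are contained in $\Delta$ and partition it up to a null set.
\item $\sum_\al\lambda(A_\al\Delta)\log^+\|A_\al\|<\infty$.
\item For every $f\in\mS$ there are $\al$ and $g\in\mS$ with $g_\al=f\circ g$.
\item The map $T\colon\Delta\to\Delta$ that equals $A_\al^{-1}$ on $A_\al\Delta$ has an ergodic invariant probability measure, whose density is bounded away from $0$ and $\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
A \emph{tiling} will mean a family $\mT$ of matrices $W\in\{A_g\mid g\in\mS\}$, with $WC\subset C$, such that the sets $W\Delta$ partition $\Sigma$ up to a null set. Its \emph{cost} is $\sum_{W\in\mT}\lambda(W\Delta)\log^+\|W\|$. Lemmas \ref{l:lifts} and \ref{l:tiling}, with $Q=\emptyset$, give a tiling $\mT_0$ of finite cost by Brun words. It is infinite, since each tile determines a first digit.

Enumerate $\mS$ as $\{\phi_1,\phi_2,\dots\}$. The matrix $U=E_{12}E_{23}\cdots E_{k-1,k}$ maps $\RR^k_+$ onto $C$. Taking $Q=UA_{\phi_i}\Delta$, we get a tiling $\mT_i$ of finite cost that contains $UA_{\phi_i}$. Choose distinct $W_i\in\mT_0$ with $\lambda(W_i\Delta)\operatorname{cost}(\mT_i)\leq2^{-i}$. Since $W_i\Delta=W_iZ\Sigma$, replacing each $W_i$ by the family $\{W_iZW\mid W\in\mT_i\}$ gives a new tiling. By \eqref{e:distortion}, its cost is at most $\operatorname{cost}(\mT_0)+\log\|Z\|+k^k$.

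Let the $g_\al$ induce the matrices of the new tiling. For $W_iZUA_{\phi_i}$ we choose a map $\phi_i\circ g$ with $A_g=W_iZU$. As $A_\al=ZA_{g_\al}$, statements (1)--(3) follow.

Statement (4) follows by the classical argument of R\'enyi \cite{ren}. The $A_\al$ uniformly contract the Hilbert metric of $\Sigma$, in which $\Delta$ is bounded. So the cylinders of $T$ shrink uniformly. For any product $A$ of the $A_\al$, the function $\log(A\xi)_1$ is $1$-Lipschitz on $\Sigma$ for this metric. So the logarithms of the Jacobians of all inverse branches of all $T^n$ are $k$-Lipschitz. The densities of $T^n_*(\lambda|_\Delta)$ are therefore equicontinuous and uniformly bounded above and below. A limit of their averages is an invariant density. By the same distortion bound, an invariant set of positive measure occupies a definite proportion of every cylinder. Hence it has full measure.
\end{proof}

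\section{Constructing the invariant measure}\label{s:measure}

\subsection{A family of base points}

In the non-orientable case, the class of a metric on $R$ does not determine the metric. The next lemma shows that we can ignore the difference.

\begin{lem}\label{l:slack}
Let $y$ and $y^+=y+\eta\sum_wu_w$ be metrics on a trivalent track. Let $g\colon y^+\to R(\ell)$ be a morphism with $\vol\ell\leq\eta$. Then for every metric $\ell'$ with $[\ell']=[\ell]$, the map $g$ is homotopic to a morphism $y\to R(\ell')$.
\end{lem}

\begin{proof}
In the orientable case $\ell'=\ell$, and Observation \ref{o:cone} applies. Otherwise $\ell'$ is obtained by adding some $s$ to $\ell(b)$ and subtracting $s$ from $\ell(c)$, where $|s|<\eta$. The difference of the length elements is then the differential of a section of the tangent bundle. This section is affine on each petal and has absolute value $|s|/2$ at the vertex, so its absolute value is at most $|s|/2$ everywhere. Pulling it back by $g$ gives $g^*\ell'=y^++\sum t_wu_w$ with $|t_w|\leq|s|/2$. Thus $g^*\ell'=y+\sum(\eta+t_w)u_w$, with positive coefficients. Now use Observation \ref{o:cone}.
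\end{proof}

Fix a combinatorial type $G_0$ of resolution of $R$. We use the quotient map $R\to G_0$ to identify their homotopy types, and to identify $H(G_0)$ with $\RR^k$.

\begin{df}[The cone $\Omega$]
Let $\Omega$ be the set of metrics on $G_0$ obtained as follows. Choose a metric $\ell$ on $R$ with $[\ell]\in C$, and take a resolution of $R(z^*\ell)$ of type $G_0$ with all heights less than $\vol\ell$. For each $\al$, put
\[ V_\al=\{(x,x')\in\RR^{E(G_0)}\times\RR^{E(G_0)}\mid[x]=A_\al[x']\},\qquad O_\al=V_\al\cap(\Omega\times\Omega). \]
In a pair $(x,x')\in O_\al$, we regard the markings as differing by $f_\al$.
\end{df}

\begin{lem}\label{l:omega}
\begin{enumerate}
\item The set $\Omega$ is an open convex cone, and $x\mapsto[x]$ maps it onto $\hat\Delta$. For $x\in\Omega$ we have $\vol x\leq\|[x]\|_1\leq\|Z\|\vol x$.
\item If $x\in\Omega$ and $\ell'$ is a metric on $R$ with $Z[\ell']=[x]$, then $z$ is homotopic to a morphism $x\to R(\ell')$.
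\item Every pair $(x,x')\in O_\al$ is joined by a generic path.
\end{enumerate}
\end{lem}

\begin{proof}
The metric $x$ depends linearly on $\ell$ and the heights, and these range over an open convex cone. Raising the height of $w$ adds a multiple of $u_w$, and $[x]=Z[\ell]$. So the linear map is surjective. This gives the first sentence of (1).

Let $\eta=\vol\ell$. Then $x^+=x+\eta\sum u_w$ is a resolution of $R(z^*\ell)$ with heights less than $2\eta$. By Lemma \ref{l:lifts}(2), the map $z$ factors through a morphism $x^+\to R(\ell)$. Hence $\vol\ell\leq\vol x\leq\vol z^*\ell=\|[x]\|_1$, which completes (1). Lemma \ref{l:slack} gives (2).

For (3), let $x'$ be a resolution of $R(\ell')$. Then $Z[g_\al^*\ell']=A_\al[x']=[x]$. By (2) there are morphisms $x\to R(g_\al^*\ell')\to R(\ell')$ whose composition is homotopic to $f_\al$. Apply Lemma \ref{l:generic}.
\end{proof}

\subsection{Extending a given path}

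Call a metric $y$ on a recurrent trivalent track \emph{typical} if it satisfies two conditions. First, its edge lengths are rationally independent. Second, for each smooth map $g$ from this track to $R$, the vector $(g^*)^{-1}[y]$ avoids the null subset of $\RR_+^k$ on which Lemma \ref{l:tiling}(1) fails. There are only countably many isomorphisms $g^*$, so almost every metric is typical. If $y$ is typical and $[u]=0$, then $y+\eps u$ is typical for all but countably many small $\eps$.

\begin{lem}\label{l:extension}
Let $y_0\to\dots\to y_m$ be morphisms of recurrent tracks, with $y_m$ trivalent and typical. Then there are an index $\al$, a pair $(x,x')\in O_\al$, and morphisms
\[ x\to y_0\to\dots\to y_m\to R(\ell') \]
whose composition is homotopic to $f_\al$, such that $x'$ is a resolution of $R(\ell')$.
\end{lem}

\begin{proof}
Choose a small $\eta>0$ so that $y_m+\eta\sum u_w$ is typical. By Proposition \ref{p:torose}, this track has a morphism to a rose $R(\ell)$ with $\vol\ell\leq\eta$. By typicality and Lemma \ref{l:lifts}, we have $[\ell]=A_h\xi$ for some $h\in\mS$ and $\xi\in\hat\Delta$. Choose $x'\in\Omega$ with $[x']=\xi$. It is a resolution of some $R(\ell')$. Since $[h^*\ell']=[\ell]$, Lemma \ref{l:slack} gives morphisms $y_m\to R(h^*\ell')\to R(\ell')$.

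By Proposition \ref{p:fromrose} there is a morphism $R(\ell_0)\to y_0$. Let $f\in\mS$ be the whole composition $R(\ell_0)\to R(\ell')$. Take $\al$ and $g$ as in Proposition \ref{p:branches}(3), and choose $x\in\Omega$ with $[x]=A_\al\xi=Z[g^*\ell_0]$. Lemma \ref{l:omega}(2) gives morphisms $x\to R(g^*\ell_0)\to R(\ell_0)\to y_0$.
\end{proof}

\subsection{The random fold line}

\begin{df}[The measure $\mu$]\label{d:mu}
Take the natural extension of the system in Proposition \ref{p:branches}(4). A point of it determines indices $\al_n$ and vectors $\xi_n\in\hat\Delta$, for $n\in\ZZ$, with $\xi_n=A_{\al_n}\xi_{n+1}$. The vectors are defined up to one common scalar. Make the following choices, independently for each $n$.
\begin{enumerate}
\item Choose $x_n$ uniformly in the bounded convex set $\{x\in\Omega\mid[x]=\xi_n\}$.
\item Choose a route along which a generic path joins the pair $(x_n,x_{n+1})\in O_{\al_n}$. Such routes exist by Lemma \ref{l:omega}(3). We enumerate all routes modulo $\out$ once and for all, and give the $i$th, when it is available, probability proportional to $2^{-i}$.
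\item Choose uniformly a path from $x_n$ to $x_{n+1}$ with that route. These paths form a relatively open convex set. It is bounded, because the amounts folded add up to $\vol x_n-\vol x_{n+1}$.
\end{enumerate}
These choices commute with scaling, and can be made as Borel functions of an auxiliary sequence of independent uniform variables. The shift on the resulting probability space is the product of an ergodic system and a Bernoulli shift. So it is ergodic.

The function $\rho=\log(\vol x_0/\vol x_1)$ is positive. By Lemma \ref{l:omega}(1) it is at most $\log\|A_{\al_0}\|+\log\|Z\|$. So it is integrable, by Proposition \ref{p:branches}. The suspension flow with roof $\rho$ thus has an ergodic invariant probability measure. Almost surely, $-\log\vol x_n\to\pm\infty$ as $n\to\pm\infty$.

Concatenate the chosen paths. Legal loops keep their lengths. So by Observation \ref{o:geodesic} we get a bi-infinite smooth geodesic, well defined modulo $\out$. A point of the suspension also specifies its time origin. This defines a flow-equivariant Borel map from the suspension to $\LL/\out$. Let $\mu$ be the image measure.
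\end{df}

\begin{proof}[Proof of Theorem C]
The measure $\mu$ is invariant and ergodic, and it satisfies (1) by construction.

\textbf{The distribution of one segment.} Normalize $\xi_1$ to lie in $\Delta$, and then multiply all metrics by an independent scalar with positive density on $\RR_+$. This does not affect projections to $\os$. Each index $\al$ has positive probability of being $\al_0$. Given $\al_0=\al$, the law of $\xi_1$ is equivalent to Lebesgue measure on $\hat\Delta$. By Fubini's theorem, the law of $(x_0,x_1)$ is then equivalent to Lebesgue measure on the open subset $O_\al$ of $V_\al$.

Consider a route that joins some pair in $O_\al$, and let $\mP$ be its cone of paths. The composition of its folds induces $\pm A_\al$, and the existence of this pair forces the plus sign. By Lemma \ref{l:routes}(2), the endpoint map $\mP\to V_\al$ is a linear submersion. Let $\mP_\al\subset\mP$ be the preimage of $O_\al$, which is open. A second use of Fubini's theorem gives:
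\begin{itemize}
\item[$(*)$] On the event that $\al_0=\al$ and this route is chosen, the law of the path from $x_0$ to $x_1$ is equivalent to Lebesgue measure on $\mP_\al$.
\end{itemize}

\textbf{Proof of (2).} Let $Y\subset\U_r$ be an $\out$-invariant Borel set. The probability that the tangent vector at time $0$ lies in $Y$ is proportional to the expected time that the path from $x_0$ to $x_1$ spends in $Y$. Along a fold, time has positive density with respect to the amount folded. Apply $(*)$ and Lemma \ref{l:routes}(1) to each of the countably many indices, routes, and folds. We find that the law of the tangent vector is equivalent to Lebesgue measure on an open invariant set $O\subset\U_r$. This set consists of the tangent vectors, at interior points of folds, of all generic paths joining a pair in some $O_\al$.

All tracks on these paths are recurrent. So $O\subset\Ured$ in the orientable case, and $O\subset\U_r^*$ in the non-orientable case. By Proposition \ref{p:smoothing}, it remains to show that $(y,\tau)\in O$ whenever $y$ is typical and $\tau$ is the cusp at a vertex $v$ of $y$.

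For small $\eps>0$, put
\[ y_2=y+\eps u_v,\qquad y_1=y-\eps u_v,\qquad y_0=y_1-\eps\textstyle\sum_wu_w. \]
Choose $\eps$ so that $y_2$ is typical, and apply Lemma \ref{l:extension} to $y_0\to y_1\to y_2$. Since $y_1$ is a resolution of $y_0$, Lemma \ref{l:generic} gives a generic path from $x$ to $y_1$. It also gives one from $y_2$ to $x'$. Joining them by the fold of $\tau$ from $y_1$ to $y_2$ shows that $(y,\tau)\in O$.

\textbf{Proof of (3).} Let $\gamma$ be a smooth line of the type under consideration, let $I$ be a compact interval, and let $\delta>0$. Partition $I$ by times $t_0<\dots<t_m$ with gaps less than $\delta$. Extend the chain of morphisms $\hat\gamma(t_0)\to\dots\to\hat\gamma(t_m)$ by a resolution of its last term. Perturb the metric on this resolution to a typical one, and pull the perturbation back along the chain. By Lemmas \ref{l:extension} and \ref{l:generic}, some path in some $\mP_\al$ passes as close as we like to every $\hat\gamma(t_i)$. Nearby paths do so too.

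Time is determined by volume. So by $(*)$, a set of lines of positive $\mu$-measure have representatives $\gamma'$ for which each $\gamma'(t_i)$ is within $\delta$ of $\gamma(t_i)$ in the symmetrized metric. For $t\in[t_i,t_{i+1}]$ we then have
\[ d(\gamma(t_i),\gamma'(t))\leq2\delta\qquad\text{and}\qquad d(\gamma'(t),\gamma(t_{i+1}))\leq2\delta. \]
Since $\gamma|_I$ is uniformly continuous, $\gamma'$ is uniformly close to $\gamma$ on $I$ when $\delta$ is small. So $\gamma$ lies in the support of $\mu$. Such lines are dense in $\LL$ by definition.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:ae}]
By the ergodic theorem, applied to the flow and to its inverse, almost every line equidistributes in both directions. Such lines contain a $\sigma$-compact set of full $\mu$-measure. By Theorem C(2), its image under $\gamma\mapsto\gamma(0)$ has full Lebesgue measure.
\end{proof}

\section{Dense fold lines and the obstructions in low rank}\label{s:dense}

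\subsection{Barbells}

\begin{lem}\label{l:barbell}
Let $(y_t)_{t_0\leq t\leq t_1}$ be a continuous path in $\hat\X_2$ along which no length increases. Suppose that $y_{t_0}$ is a barbell, and that some primitive class $w$ has constant length greater than $2\vol y_{t_0}$. Then $\vol y_{t_1}\geq\frac12\vol y_{t_0}$.
\end{lem}

\begin{proof}
Let $a,b$ be the two circles. We use a classical fact about primitive elements of $F_2$ \cite{cmz}. After inverting or exchanging $a$ and $b$, a primitive cyclic word is either $a$ or $a^{n_1}b\cdots a^{n_q}b$ with all $n_i\geq1$. By its length, $w$ is neither $a$ nor $ab$. So $p=\sum n_i$ satisfies $p>q\geq1$. On the simplex of $y_{t_0}$ and on its rose face,
\[ l(w,\cdot)=(p-q)\,l(a,\cdot)+q\,l(ab,\cdot). \]
While the path stays there, $l(a,\cdot)$ and $l(ab,\cdot)$ must therefore be constant. The separating edge has length $\frac12\big(l(ab,\cdot)-l(a,\cdot)-l(b,\cdot)\big)$, which then cannot decrease. The only way out of the simplex is to collapse this edge, so the path never leaves. Finally, $2\vol y_{t_1}\geq l(ab,y_{t_1})=l(ab,y_{t_0})\geq\vol y_{t_0}$.
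\end{proof}

\begin{proof}[Proof of Theorem A]
For $r\geq3$, use Corollary \ref{c:ae}.

Let $\gamma$ be a geodesic ray or line in $\X_2$. Suppose its projection accumulates on a barbell as $t\to\infty$ or as $t\to-\infty$. Then there is $\eps>0$ and there are times $t_1<t_2<t_3$, as far apart as we like, at which $\gamma$ is a barbell with no loop shorter than $\eps$. Some primitive class has constant length along $\hat\gamma|_{[t_1,t_3]}$. This length is at least $\eps e^{-t_1}$, which we may assume exceeds $2e^{-t_2}$. Lemma \ref{l:barbell} gives $t_3-t_2\leq\log2$, a contradiction.

So a small neighborhood of a barbell in the quotient is visited only during a bounded interval of time. In this interval $\gamma$ meets finitely many simplices. In a barbell simplex, the edge lengths of $\hat\gamma(t)$ are linear combinations of the lengths of $a$, $b$ and $ab$, which are continuous and monotone in $t$. Hence the image of $\gamma$ in the neighborhood is relatively closed and lies in finitely many rectifiable curves. It is not dense.
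\end{proof}

\subsection{Stem turns}

Let $G_3$ be the rank-three graph formed by a tripod with a loop at each tip.

\begin{prop}\label{p:rank3}
A geodesic ray in $\X_3$ folds a stem turn of $G_3$ only at a bounded set of times.
\end{prop}

\begin{proof}
Suppose $\gamma$ does so at times $t_n\to\infty$. Each point has finitely many candidates. So for each $t$, some candidate of $\gamma(t)$ has constant length along $\hat\gamma|_{[t,\infty)}$, as observed in \cite{akkp}. This length is at most $2e^{-t}$. Hence there are primitive classes $w_1,w_2,w_3$ whose lengths along $\hat\gamma$ are eventually constant and distinct.

Folding a stem turn shortens the stem and leaves the other edges alone. So for large $n$ no $w_i$ crosses the stem in question at time $t_n$. Each $w_i$ is also longer than $2e^{-t_n}$, so it is not the loop at the end of this stem. Thus all three lie in the barbell $K_n\subset\hat\gamma(t_n)$ containing the other two loops.

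There is a unique smallest free factor system carrying $w_1,w_2,w_3$ \cite[\S2.6]{bfh}. A proper free factor system of $\pi_1K_n\cong F_2$ carries at most two primitive classes up to inversion. So the smallest system is the conjugacy class of $\pi_1K_n$. Therefore, for all large $n$, the group $\pi_1K_n$ is conjugate to one fixed free factor $A$.

The cores of the covers of the graphs $\hat\gamma(t)$ corresponding to $A$ form a continuous path in $\hat\X_2$. No length increases along it, and it passes through $K_n$ for all large $n$. The class $w_1$ is primitive in $A$. By Lemma \ref{l:barbell}, $\vol K_m\geq\frac12\vol K_n$ for large $n$ and all $m>n$. This contradicts $\vol K_m\leq e^{-t_m}$.
\end{proof}

In higher rank we can fold stem turns by keeping the maximally stretched loops inside a proper subgraph.

\begin{lem}\label{l:removeear}
Let $\tau$ be a turn in a trivalent graph $G$ of rank $r\geq4$. Then $G$ is the union of an ear and a subdivided trivalent graph $K$ of rank $r-1$, in such a way that either $\tau$ contains a direction of the ear or $\tau$ is a non-stem turn at a trivalent vertex of $K$.
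\end{lem}

\begin{proof}
Each nonseparating edge determines a removable ear: the edge itself, or, if it is a loop, the loop with its stem. If $\tau$ contains a direction of a nonseparating edge, remove that ear. Otherwise all three edges at the vertex of $\tau$ separate. Since $r\geq4$, one of the three branches has rank at least two. Remove the ear determined by a nonseparating edge of that branch. The three separating edges remain.
\end{proof}

\begin{proof}[Proof of Theorem B]
Statement (1) and the existence part of (2) follow from Theorem C and the ergodic theorem, applied in both directions to a countable base of open sets. Theorem A rules out $r=2$ in (2) and (3). Proposition \ref{p:rank3} rules out $r=3$ in (3).

Let $r\geq4$. By Theorem C there is a smooth fold line $\gamma$ in $\X_{r-1}$ that is dense in both directions in $\U_{r-1}^*/\textup{Out}(F_{r-1})$. Choose pairs $(x_n,\tau_n)\in\U_r$, for $n\in\ZZ$, so that every tail in either direction is dense in the quotient. Decompose $x_n$ into $K_n$ and an ear by Lemma \ref{l:removeear}, and scale it so that $\vol K_n=1$. Let $M_n$ be the length of the ear as a path. Let $m_n=M_n$ if the ear is an arc, and let $m_n$ be the length of its loop if it is a lollipop.

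Choose increasing times $t_n$, tending to $\pm\infty$, at which $\gamma(t_n)$ has the combinatorial type of $K_n$ and approximates $K_n$ modulo marking. If $\tau_n$ lies in $K_n$, we also require that $\gamma$ be folding $\tau_n$ at time $t_n$. Attach to $\hat\gamma(t_n)$ the ear of $x_n$, scaled by $e^{-t_n}$, at the corresponding points. Call the result $x_n'$. We make the approximation so good that $x_n'$ is within $2^{-|n|}$ of $x_n$, modulo scale and marking. Choosing the times outward from $n=0$, we can further arrange that
\begin{equation}\label{e:gaps}
\tfrac12m_ne^{-t_n}>(M_{n+1}+2)e^{-t_{n+1}}\quad\text{for all }n,
\end{equation}
and that $\vol x_n'\to0$ as $n\to\infty$.

We now fold $x_n'$ to $x_{n+1}'$, up to marking. If $\tau_n$ involves the ear, first fold it slightly, keeping at least half the length of the arc or loop. Next follow $\hat\gamma$ until time $t_{n+1}$, carrying the ear along. Write $K=\hat\gamma(t_{n+1})$. If the ear has a stem, fold all of it into $K$. The ear is now an arc of length at least $\frac12m_ne^{-t_n}$.

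Folding an end of this arc along a segment of $K$ moves that end along the segment, and shortens the arc by the same distance. Move the two ends to the attaching points required for $x_{n+1}'$. This uses length at most $2\vol K$. By \eqref{e:gaps}, more than $M_{n+1}e^{-t_{n+1}}$ remains. Remove the excess by moving one end back and forth. If a lollipop is required, finish by folding the two ends together.

Concatenate these paths over $n\in\ZZ$. All maps are $1$-Lipschitz. The graphs of $\hat\gamma$ stay embedded, so their legal loops keep their lengths. By Observation \ref{o:geodesic} we obtain a bi-infinite geodesic fold line. It folds $\tau_n$ at $x_n'$ for every $n$, so it is dense in both directions in $\U_r/\out$.
\end{proof}

\section{Appendix: Convexity of reduced Outer Space}\label{s:appendix}

Every point of $\os$ can be reached from a rose within distance $\log(2r)$, as one sees from the basis determined by a spanning tree. So the relevant quantity is the distance from a point to $\ros$. Theorem D of course implies the same statement for the symmetrized distance.

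\begin{proof}[Proof of Theorem D]
Let $r\geq3$ and let $L$ be a large integer. Let $x$ have two vertices $p,q$, joined by edges $g_1,g_2$ from $p$ to $q$ of lengths $L+1$ and $L$. Attach loops $b_1,\dots,b_{r-2}$ at $p$ and a loop $c$ at $q$, all of length one. Let $y$ be the rose with unit petals $a,b_1,\dots,b_{r-2},c$. Mark it using the homotopy equivalence
\[ f\colon x\to y,\qquad g_1\mapsto a^{L+1},\quad g_2\mapsto a^L,\quad b_i\mapsto b_i,\quad c\mapsto c. \]
Neither graph has a separating edge.

Call an immersed loop of $x$ \emph{good} if it avoids the turns $\{g_1,g_2\}$ and $\{\bar g_1,\bar g_2\}$. Good loops cross every edge and take every other turn. The map $f$ is $1$-Lipschitz and preserves their lengths. So any geodesic between the normalized points lifts to a path from $x$ to $y$ in $\uos$ along which no length increases and good loops have constant length. The length of $a=g_1\bar g_2$ falls from $2L+1$ to $1$. Let $z$ be a point of the path at which it equals $2$.

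There is a marking-preserving $1$-Lipschitz map $h\colon x\to z$. It must be locally isometric along every good loop. So it is locally isometric on edges, and it folds no turn other than the two above. Let $s$ and $s'$ be the lengths of the longest common initial and terminal segments of $h(g_1)$ and $h(g_2)$. If $s+s'\geq L$, we can write $h(g_2)=\sigma\sigma'$ and $h(g_1)=\sigma\omega\sigma'$, with $\omega$ of length one. Then $l(a,z)\leq1$, which is false. So $s+s'<L$.

Fold the two turns of $x$ by $s$ and $s'$. The map that $h$ induces on the folded graph is an immersion and a homotopy equivalence, so it is an isometry. Hence $\vol z=2L+r-s-s'>L$. After normalizing $z$ to volume one, each of $a,b_1,\dots,b_{r-2},c$ has length at most $2/L$.

These $r$ classes generate homology. So in any $z'\in\ros$ they together cross every edge, and one of them has length at least $1/r$. Therefore $d(z,z')\geq\log(L/2r)$, which exceeds $D$ for large $L$.

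Finally let $r=2$, and take any geodesic between two points of $\mathcal{RX}_2$. It meets finitely many barbell simplices. Each is attached to the rest of $\X_2$ along a single rose simplex. For each in turn, replace the part between the first entry and the last exit by the straight segment in that rose simplex. The result is a geodesic in $\mathcal{RX}_2$.
\end{proof}

\end{document}
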